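\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\bbb}{\mathbb B}
\newcommand{\bbn}{\mathbb N}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\x}{\times}
\newcommand{\ul}{\underline}
\newcommand{\pt}{\bullet}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\colim}{colim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
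\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Skew monoidal categories of collections]{An intrinsic characterization of skew monoidal categories of collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lack showed that an operadic category amounts to a skew monoidal structure on a category $\Set/C$, together with a cartesian opmonoidal functor into the collections for symmetric operads. We remove the functor from this theorem. A skew monoidal structure on $\Set/C$ comes from an operadic category with unordered cardinalities if and only if the tensor product preserves coproducts in the first variable and cofiltered limits in the second, and the associativity map is cartesian. The operadic category is then unique up to isomorphism, and Lack's functors are the ways of ordering its cardinalities. We also determine all opmonoidal left adjoints between categories of collections, and give a necessary and sufficient condition for the normalized category of collections to have invertible associativity map. It fails for $2$-trees, which answers a question of Lack.
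\end{abstract}

\maketitle

\section{Introduction}

Operads were devised by May \cite{May} to keep track of the operations on iterated loop spaces, and Kelly \cite{Kelly} soon recognized them as the monoids for a substitution tensor product on a category of collections. Many variants have appeared since. Batanin and Markl \cite{BM} brought a large number of them together by means of \emph{operadic categories}, in which each object has a finite cardinality and each morphism has a list of abstract fibres.

Lack \cite{Lack} extended Kelly's description to this setting. He slightly generalized the definition, and associated to each operadic category $\cc$, with set of objects $C$, a structure $\Coll_\cc$ on $\Set/C$ whose monoids are the $\cc$-operads. This structure is \emph{skew} monoidal in the sense of Szlach\'anyi \cite{Sz}: its constraints need not be invertible. Let $\cs$ be the operadic category of finite sets. The main result of \cite{Lack}, Theorem~7.1, says that $\cc\mapsto\Coll_\cc$ embeds operadic categories fully faithfully in skew monoidal categories \emph{over $\Coll_\cs$}. The image consists of the opmonoidal functors $P\colon\Set/C\to\Coll_\cs$ which are given by composition with a function $C\to\bbn$ and whose structure map $P^2$ is cartesian.

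The functor $P$ does much of the work here. It exhibits the tensor product as a pullback of that of $\Coll_\cs$, and so supplies both the cardinalities and the substitution formula. One would like to recognize a category of collections from its own properties, and to know how much of $\cc$ it remembers unaided.

We do both in this paper. Theorem~\ref{thm:main} says that a skew monoidal category is a category of collections if and only if
\begin{enumerate}[(a)]
\item its underlying category is equivalent to $\Set/C$ for some set $C$;
\item each functor $-*Y$ preserves coproducts;
\item each functor $X*-$ preserves cofiltered limits;
\item the associativity map $\alpha$ is cartesian.
\end{enumerate}
The operadic categories in this statement are \emph{unordered}: their cardinalities are arbitrary sets. These sets are finite exactly when
\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item each functor $X*-$ preserves filtered colimits.
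\end{enumerate}
None of (a)--(d) can be omitted. The main point of the proof is that they force the tensor product to be polynomial. This does not follow from the preservation properties alone, which symmetric powers also enjoy; it comes from the associativity and unit maps. For a monoidal category (d) is automatic, so every monoidal structure on $\Set/C$ satisfying (b) and (c) is a substitution product.

On morphisms, we replace Lack's full faithfulness over $\Coll_\cs$ by a description of all opmonoidal left adjoints $\Coll_\cc\to\Coll_\cd$ (Theorem~\ref{thm:spans}). It shows that $\Coll_\cc$ alone determines the unordered operadic category $\cc$, and that the functors $P$ are precisely the compatible systems of total orders on its cardinalities (Theorem~\ref{thm:order}). Such orders need not exist, even in the monoidal case, so (a)--(e) are strictly weaker than Lack's hypotheses. Indeed, to decide whether they exist is NP-complete.

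Lack also studied a normalization $\Coll^U_\cc$ with the same monoids and invertible right unit map. At this level the ordering condition disappears: the normalization of any skew monoidal category satisfying (a)--(e) comes from an operadic category in Lack's sense (Theorem~\ref{thm:cover}). He gave a sufficient condition for the associativity map of $\Coll^U_\cc$ to be invertible, showed that it fails for $2$-trees, and asked whether the category is monoidal in that case. We give a necessary and sufficient condition (Theorem~\ref{thm:hopf}), and the answer is no.

Operadic categories have since been reformulated in terms of d\'ecalage by Garner, Kock, and Weber \cite{GKW}, and of simplicial groupoids by Batanin, Kock, and Weber \cite{BKW}; those results do not concern the recognition of $\Coll_\cc$. The idea of doing without the orders is not new. Markl \cite{Markl} has developed operadic categories with cardinalities in unordered finite sets, and our definition is close to that of the lax-operadic categories of \cite{GKW}, with the relabelling functions required to be invertible. The nearest earlier characterization with no functor $P$ is that of Andrianopoulos \cite{And}, who treats tensor products given by spans, and thus cocontinuous in both variables.

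Sections~\ref{sec:unordered} and~\ref{sec:coll} introduce unordered operadic categories and their collections. Polynomiality is proved in Section~\ref{sec:poly}, and the characterization in Section~\ref{sec:main}. Sections~\ref{sec:functors}, \ref{sec:order}, and~\ref{sec:normal} treat opmonoidal functors, orderings, and normalization, and Section~\ref{sec:examples} contains examples. References to \cite{Lack} use the numbering of the arXiv version.

\section{Unordered operadic categories}\label{sec:unordered}

\begin{definition}\label{def:operadic}
An \emph{unordered operadic category} is a small category $\cc$ equipped with
\begin{itemize}
\item a set $|d|$ for each object $d$, called its \emph{cardinality};
\item for each $e$ and $j\in|e|$, a \emph{fibre functor} $\cc/e\to\cc$, whose value at an object $\psi$ is written $\psi^{-1}j$, and whose value at a morphism $\phi\colon\psi\phi\to\psi$ is written $\phi^\psi_j\colon(\psi\phi)^{-1}j\to\psi^{-1}j$;
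\item for each $\phi\colon c\to d$ and $i\in|d|$, a function $\iota_{\phi,i}\colon|\phi^{-1}i|\to|c|$.
\end{itemize}
An object $u$ is \emph{trivial} if $|u|$ is a singleton $\{\pt\}$, its fibre functor is $\dom$, and $\iota_{\phi,\pt}$ is the identity for every $\phi\colon c\to u$. The axioms are as follows.
\begin{enumerate}[(O1)]
\item For $\phi\colon c\to d$, the $\iota_{\phi,i}$ induce a bijection $\sum_{i\in|d|}|\phi^{-1}i|\to|c|$.
\item Each $1_d^{-1}i$ is trivial, and $\iota_{1_d,i}$ has image $\{i\}$.
\item For $c\xrightarrow{\phi}d\xrightarrow{\psi}e\xrightarrow{\theta}f$, $l\in|f|$, $k\in|\theta^{-1}l|$, and $j=\iota_{\theta,l}k$,
\[
(\psi^\theta_l)^{-1}k=\psi^{-1}j,\qquad
\iota_{\theta\psi,l}\,\iota_{\psi^\theta_l,k}=\iota_{\psi,j},\qquad
(\phi^{\theta\psi}_l)^{\psi^\theta_l}_k=\phi^\psi_j .
\]
\end{enumerate}
We call $\cc$ \emph{finitary} if every $|d|$ is finite.
\end{definition}

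A trivial object is the fibre of its own identity, so the trivial objects are exactly the fibres of identities.

For $\phi\colon c\to d$, let $|\phi|\colon|c|\to|d|$ send the image of $\iota_{\phi,i}$ to $i$. Then $|1_d|$ is the identity by (O2). In the notation of (O3), each element of $|d|$ is uniquely of the form $\iota_{\psi,j}h=\iota_{\theta\psi,l}\iota_{\psi^\theta_l,k}h$, and it follows that
\begin{equation}\label{eq:card}
|\theta\psi|=|\theta||\psi|,\qquad \iota_{\theta,l}\,|\psi^\theta_l|=|\psi|\,\iota_{\theta\psi,l}.
\end{equation}

\begin{definition}
An \emph{ordering} of a finitary $\cc$ is a total order on each $|c|$ such that every $\iota_{\phi,i}$ is order-preserving. We call $\cc$ \emph{strict} if each $|c|$ is a set $\{1,\dots,n\}$ and the usual orders form an ordering.
\end{definition}

The basic strict example is the category $\cs$ of the sets $\{1,\dots,n\}$ and all functions, in which the fibres are the inverse images, renumbered in increasing order. Any $\cc$ with an ordering becomes strict on renumbering its cardinalities.

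Our strict operadic categories are the operadic categories of \cite[Definition~2.2]{Lack}. That definition asks for a functor $|~|\colon\cc\to\cs$ and fibre functors lying over those of $\cs$; this is \eqref{eq:card}. It takes $\iota_{\phi,i}$ to be the order-preserving injection with image $|\phi|^{-1}i$, and requires that fibres of identities be trivial and that the first and third equations of (O3) hold. Our remaining conditions on $\iota$ are then automatic, as an order-preserving injection between finite ordinals is determined by its image. The operadic categories of \cite{BM}, which Lack calls \emph{genuine}, are the strict ones in which every object has exactly one morphism to a trivial object.

\begin{definition}\label{def:functor}
A \emph{weak operadic functor} $g\colon\cm\to\cc$ is a functor together with functions $\gamma_m\colon|m|\to|gm|$ such that, for $m\xrightarrow{\mu}m'\xrightarrow{\nu}m''$ and $j\in|m''|$,
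\[
g(\nu^{-1}j)=(g\nu)^{-1}\gamma j,\qquad g(\mu^\nu_j)=(g\mu)^{g\nu}_{\gamma j},\qquad
\gamma\,\iota_{\nu,j}=\iota_{g\nu,\gamma j}\,\gamma .
\]
It is an \emph{operadic functor} if each $\gamma_m$ is bijective. It is a \emph{covering} if $m$ is trivial whenever $gm$ is, and each morphism with domain $gm$ has a unique lifting with domain $m$.
\end{definition}

Weak operadic functors preserve fibres of identities, and so preserve trivial objects. An operadic functor which is bijective on objects and morphisms has an operadic inverse, and is called an isomorphism.

\section{Collections}\label{sec:coll}

A skew monoidal category has a tensor product $*$, a unit $U$, and natural transformations $\alpha\colon(X*Y)*Z\to X*(Y*Z)$, $\lambda\colon U*X\to X$, and $\rho\colon X\to X*U$, subject to the axioms
\begin{enumerate}[(S1)]
\item $\lambda_U\rho_U=1$;
\item $\lambda_{X*Y}\,\alpha_{U,X,Y}=\lambda_X*1$;
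\item $\alpha_{X,Y,U}\,\rho_{X*Y}=1*\rho_Y$;
\item $(1*\lambda_Y)\,\alpha_{X,U,Y}\,(\rho_X*1)=1$;
\item $\alpha\alpha=(1*\alpha)\,\alpha\,(\alpha*1)$.
\end{enumerate}
An \emph{equivalence} of skew monoidal categories is an equivalence with an invertible opmonoidal structure. A natural transformation is \emph{cartesian} if its naturality squares are pullbacks. When its domain category has a terminal object, it suffices to check the squares for the maps into that object.

For $X\in\Set/C$ we write $X_c$ for the fibre over $c$. We write $1$ for the terminal object, $\delta_d$ for a singleton lying over $d$, and $\ul A$ for the object all of whose fibres are the set $A$. The axiom of choice is assumed.

Let $\cc$ be an unordered operadic category with set of objects $C$. Following \cite[Section~3]{Lack}, let $U\subseteq C$ consist of the trivial objects, and put
\begin{equation}\label{eq:tensor}
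(X*Y)_c=\sum_{\phi\colon c\to d}X_d\x\prod_{i\in|d|}Y_{\phi^{-1}i}.
\end{equation}
Elements of $X*Y$ are written $(x,\phi,y)$, and the family $y$ is regarded as a function on $|d|$. Define
\begin{equation}\label{eq:constraints}
\begin{gathered}
\alpha(x,\psi,y,\phi,z)=\bigl(x,\psi\phi,(y_j,\phi^\psi_j,z\iota_{\psi,j})_j\bigr),\\
\lambda(u,\phi,y)=y_\pt,\qquad \rho(x)=\bigl(x,1_d,(1_d^{-1}i)_i\bigr)\quad(x\in X_d).
\end{gathered}
\end{equation}
The formula for $\alpha$ makes sense by the first equation of (O3).

We now translate the axioms into equations. The calculation is Lack's, with the functions $\iota$ made explicit. It uses only the form of \eqref{eq:tensor} and \eqref{eq:constraints}, and will be read backwards in Section~\ref{sec:main}.

Axiom (S1) holds because $U$ is a subobject of $1$. The two sides of (S2) send $(u,\psi,y,\phi,z)$ to $(y_\pt,\phi^\psi_\pt,z\iota_{\psi,\pt})$ and $(y_\pt,\phi,z)$. So (S2) says that $\phi^\psi_\pt=\phi$ and $\iota_{\psi,\pt}=1$ when $\cod\psi\in U$. Omitting the entries in $U$, which are determined by the rest, the two sides of (S3) send $(x,\phi,y)$ to $(x,\phi1_c,(y_i,(1_c)^\phi_i)_i)$ and $(x,\phi,(y_i,1_{\phi^{-1}i})_i)$. So (S3) says that $\phi1_c=\phi$ and that the fibre functors preserve identities. The left side of (S4) sends $(x,\phi,y)$ to $(x,1_d\phi,(y\iota_{1_d,i}\pt)_i)$. So (S4) says that $1_d\phi=\phi$ and $\iota_{1_d,i}\pt=i$.

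Finally, the two sides of (S5) send $(w,\theta,x,\psi,y,\phi,z)$ to
\begin{gather*}
\Bigl(w,\theta(\psi\phi),\bigl(x_l,(\psi\phi)^\theta_l,(y_j,\phi^\psi_j,z\iota_{\psi,j})_k\bigr)_l\Bigr),\\
\Bigl(w,(\theta\psi)\phi,\bigl(x_l,\psi^\theta_l\phi^{\theta\psi}_l,(y_j,(\phi^{\theta\psi}_l)^{\psi^\theta_l}_k,z\iota_{\theta\psi,l}\iota_{\psi^\theta_l,k})_k\bigr)_l\Bigr),
\end{gather*}
where $j=\iota_{\theta,l}k$. So (S5) says that composition is associative, that the fibre functors preserve it, and that the last two equations of (O3) hold.

\begin{proposition}\label{prop:coll}
These formulas define a skew monoidal category $\Coll_\cc$, which satisfies conditions \textup{(a)--(d)} of the introduction. It satisfies \textup{(e)} if and only if $\cc$ is finitary.
\end{proposition}

\begin{proof}
The axioms have just been checked, and (a) and (b) are clear. Both sums and products of sets commute with cofiltered limits, which gives (c). The fibre of $(X*Y)*Z$ over the element $(\psi,\phi)$ of $(1*1)*1$ is
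\[
X_e\x\prod_{j\in|e|}Y_{\psi^{-1}j}\x\prod_{i\in|d|}Z_{\phi^{-1}i}.
\]
By (O1), $\alpha$ maps this bijectively to the fibre of $X*(Y*Z)$ over $\alpha(\psi,\phi)$, which gives (d). Finally, a summand of \eqref{eq:tensor} with $X_d\neq\emptyset$ preserves filtered colimits in $Y$ exactly when $|d|$ is finite, and every $d$ occurs.
\end{proof}

\begin{remark}\label{rmk:invertible}
A morphism is \emph{fibrewise trivial} if all its fibres are trivial. The constraints of $\Coll_\cc$ are all cartesian, so their invertibility can be tested at $1$. As in \cite[Remarks~3.1--3.3]{Lack}, this gives the following criteria. The map $\lambda$ is invertible when each object has exactly one morphism to a trivial object; $\rho$ is invertible when the fibrewise trivial morphisms are the identities; and $\alpha$ is invertible when each $\cc/e\to\cc^{|e|}$ is a discrete opfibration.
\end{remark}

\section{Polynomiality of the tensor product}\label{sec:poly}

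Throughout this section $\Set/C$ carries a skew monoidal structure satisfying (b) and (d).

Each $X$ is a coproduct of objects $\delta_d$, one for each of its elements. In particular $1*1=\sum_d\delta_d*1$. We call the elements of $1*1$ \emph{arrows}, and write $\phi\colon c\to d$ if $\phi\in(\delta_d*1)_c$. Let $T_\phi Y$ be the fibre of $1*Y\to1*1$ over $\phi$. This defines a functor $T_\phi\colon\Set/C\to\Set$ with $T_\phi1=\{\pt\}$, and by (b) we have, naturally in $X$ and $Y$,
\[
(X*Y)_c\cong\sum_{\phi\colon c\to d}X_d\x T_\phi Y .
\]

By naturality with respect to maps $\delta_d\to X$ and to maps into $1$, the constraints $\rho$ and $\alpha$ have the form
\[
\rho(x)=(x,1_d,\eta_d),\qquad
\alpha(x,\psi,s,\phi,t)=(x,\psi\phi,\alpha_{\psi,\phi}(s,t)).
\]
Here $1_d\colon d\to d$ and $\eta_d\in T_{1_d}U$ depend only on the $d$ over which $x$ lies, the arrow $\psi\phi\colon c\to e$ depends only on $\phi\colon c\to d$ and $\psi\colon d\to e$, and
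\[
\alpha_{\psi,\phi}\colon T_\psi Y\x T_\phi Z\to T_{\psi\phi}(Y*Z)
\]
is natural in $Y$ and $Z$. By (d), each $\alpha_{\psi,\phi}$ is cartesian. Axiom (S4) says that, for $\phi\colon c\to d$ and $t\in T_\phi Z$,
\begin{equation}\label{eq:middle}
1_d\phi=\phi,\qquad T_\phi(\lambda_Z)\,\alpha_{1_d,\phi}(\eta_d,t)=t .
\end{equation}

The next lemma is the key step. It assumes nothing about the behaviour of $*$ in its second variable.

\begin{lemma}\label{lem:product}
For every set $A$ and every $Z\in\Set/C$, the canonical map $T_\phi(\ul A\x Z)\to T_\phi\ul A\x T_\phi Z$ is bijective.
\end{lemma}

\begin{proof}
Let $\phi\colon c\to d$. Write $T=T_\phi$ and $q=\alpha_{1_d,\phi}(\eta_d,\pt)\in T(U*1)$. Put $G(A,Z)=T(\ul A\x Z)$, and let $H(A,Z)$ be the fibre over $q$ of
\[
T(\ul A\x(U*Z))\to T(U*1).
\]
Both $G$ and $H$ are functors of $A$ and $Z$. Let $S(A)$ be the fibre over $\eta_d$ of $T_{1_d}(\ul A\x U)\to T_{1_d}U$.

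Since $\ul A\x U$ is a coproduct of copies of $U$, condition (b) gives a natural isomorphism $(\ul A\x U)*Z\cong\ul A\x(U*Z)$ over $U*1$. The naturality square of $\alpha_{1_d,\phi}$ for $(\ul A\x U,Z)\to(U,1)$ is a pullback, and so gives a natural bijection
\[
H(A,Z)\cong S(A)\x TZ .
\]
As $S(1)$ and $T1$ are singletons, $H(A,Z)\to H(A,1)\x H(1,Z)$ is bijective.

We now show that $G$ is a retract of $H$. Let
\[
\kappa\colon U*(\ul A\x Z)\to\ul A\x(U*Z)
\]
have as first component $\lambda$ followed by the projection to $\ul A$, and as second component the map induced by the projection to $Z$. Then $\kappa$ is natural and lies over $U*1$, and $(1\x\lambda_Z)\kappa=\lambda_{\ul A\x Z}$ by naturality of $\lambda$. The assignment $t\mapsto T(\kappa)\,\alpha_{1_d,\phi}(\eta_d,t)$ therefore defines a natural map $G\to H$. The map $T(1\x\lambda_Z)$ defines a natural map $H\to G$, and the composite $G\to H\to G$ is the identity by \eqref{eq:middle}.

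Thus $G(A,Z)\to G(A,1)\x G(1,Z)$ is a retract of a bijection, and so is a bijection.
\end{proof}

The passage from products to equalizers in the next lemma is in the spirit of Trnkov\'a's work on endofunctors of $\Set$ \cite{Tr1,Tr2}.

\begin{lemma}\label{lem:representable}
If $T\colon\Set/C\to\Set$ preserves the terminal object, cofiltered limits, and products of the form $\ul A\x Z$, then $T$ is representable.
\end{lemma}

\begin{proof}
Call $W$ \emph{inhabited} if all its fibres are non-empty. Such a $W$ is a retract of $\ul A$, where $A$ is the underlying set of $W$, and so $T$ preserves the product $W\x Z$. For arbitrary $W$, put $W^{(n)}=W+\ul{\{n,n+1,\dots\}}$. These inhabited objects form a decreasing chain with limit $W$, and the $W^{(n)}\x Z$ have limit $W\x Z$. Passing to the limit shows that $T$ preserves $W\x Z$. Any product is a cofiltered limit of finite ones, so $T$ preserves all small products.

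Let $i\colon K\to Z$ be the equalizer of $f,g\colon Z\to W$. Suppose first that $K$ is inhabited, and choose $k_c\in K_c$ for each $c$. Define $h\colon Z\x W\x W\to Z$ over $c$ by
\[
h(z,w,w')=\begin{cases}z&\text{if }w=w',\\ k_c&\text{otherwise.}\end{cases}
\]
Then $h\circ(1,f,f)=1$, while $h\circ(1,f,g)=ir$ for a retraction $r$ of $i$. Let $t\in TZ$ satisfy $(Tf)t=(Tg)t$. Since $T$ preserves products, $T(1,f,f)t=T(1,f,g)t$, and applying $Th$ gives $t=(Ti)(Tr)t$. As $Ti$ is injective, $T$ preserves this equalizer. In general, the induced maps $Z^{(n)}\rightrightarrows W^{(n)}$ have the inhabited equalizer $K^{(n)}$, and we pass to the limit once more.

Thus $T$ preserves all small limits. The category $\Set/C$ is complete, locally small, and well-powered, and has the cogenerator $\ul 2$. So $T$ is representable by the special adjoint functor theorem \cite[Section~V.8]{ML}.
\end{proof}

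\begin{proposition}\label{prop:poly}
If \textup{(c)} also holds, then every $T_\phi$ is representable.
\end{proposition}

\begin{proof}
The functor $1*-$ preserves cofiltered limits, and taking the fibre over $\phi$ commutes with them. Now apply Lemmas~\ref{lem:product} and~\ref{lem:representable}.
\end{proof}

\section{A characterization of the categories of collections}\label{sec:main}

\begin{theorem}\label{thm:main}
A skew monoidal category is equivalent to $\Coll_\cc$ for some unordered operadic category $\cc$ if and only if
\begin{enumerate}[\upshape(a)]
\item its underlying category is equivalent to $\Set/C$ for some set $C$;
\item each $-*Y$ preserves coproducts;
\item each $X*-$ preserves cofiltered limits;
\item $\alpha$ is cartesian.
\end{enumerate}
In that case $\cc$ is finitary if and only if \textup{(e)} each $X*-$ preserves filtered colimits.
\end{theorem}

\begin{proof}
The conditions are invariant under equivalence, so their necessity and the last sentence follow from Proposition~\ref{prop:coll}. For sufficiency we may suppose that the underlying category is $\Set/C$. We keep the notation of Section~\ref{sec:poly}.

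By Proposition~\ref{prop:poly}, each $T_\phi$ is represented by some $F_\phi\in\Set/C$. Write $\phi^{-1}i$ for the element of $C$ over which $i\in F_\phi$ lies. An element of $X*Y$ is now a triple $(x,\phi,y)$ with $y\colon F_\phi\to Y$ a map over $C$.

\smallskip\noindent\emph{The associativity map.}
By the Yoneda lemma, $\alpha_{\psi,\phi}$ is determined by a map $F_{\psi\phi}\to F_\psi*F_\phi$ over $C$. This assigns to each $j\in F_{\psi\phi}$ an element $a_{\psi,\phi}j\in F_\psi$, an arrow $\phi^\psi_j\colon(\psi\phi)^{-1}j\to\psi^{-1}(a_{\psi,\phi}j)$, and a map $b_{\psi,\phi,j}\colon F_{\phi^\psi_j}\to F_\phi$ over $C$. In these terms
\[
\alpha(x,\psi,y,\phi,z)=\bigl(x,\psi\phi,(y_{a_{\psi,\phi}j},\phi^\psi_j,zb_{\psi,\phi,j})_{j\in F_{\psi\phi}}\bigr).
\]
The map induced by $\alpha$ on the fibre over $(\psi,\phi)\in(1*1)*1$ is therefore restriction along the two functions
\begin{equation}\label{eq:ab}
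a_{\psi,\phi}\colon F_{\psi\phi}\to F_\psi,\qquad (b_{\psi,\phi,j})_j\colon\sum_jF_{\phi^\psi_j}\to F_\phi .
\end{equation}
It is bijective by (d). Taking $X=1$, and $(Y,Z)$ to be $(\ul2,1)$ and then $(1,\ul2)$, we see that both functions in \eqref{eq:ab} are bijective.

\smallskip\noindent\emph{The cardinalities.}
Apply the two sides of (S5) to $(w,\theta,x,\psi,y,\phi,z)$. Comparing the outermost arrows gives $\theta(\psi\phi)=(\theta\psi)\phi$. The entry from $X$ in position $l$ is the value of $x$ at $a_{\theta,\psi\phi}l$ on one side, and at $a_{\theta,\psi}a_{\theta\psi,\phi}l$ on the other. Since $x$ may be the identity of $F_\theta$,
\begin{equation}\label{eq:cocycle}
a_{\theta,\psi\phi}=a_{\theta,\psi}\,a_{\theta\psi,\phi}.
\end{equation}
Let $|d|$ be the underlying set of $F_{1_d}$. For $\phi\colon c\to d$ we have $1_d\phi=\phi$ by \eqref{eq:middle}, so $a_{1_d,\phi}$ is a bijection $F_\phi\to|d|$. Rename the elements of $F_\phi$ along this bijection. By \eqref{eq:cocycle} with $\theta$ an identity, every $a_{\psi,\phi}$ then becomes an identity function. The tensor product is now \eqref{eq:tensor}, and $b_{\psi,\phi,j}$ is a function $|\psi^{-1}j|\to|\dom\psi|$.

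Next compare the entries from $Y$ in (S5). The entry in position $(l,k)$ is the value of $y$ at $b_{\theta,\psi\phi,l}k$ on one side, and at $b_{\theta,\psi,l}k$ on the other. Hence $b_{\theta,\psi\phi,l}=b_{\theta,\psi,l}$. Taking $\psi$ to be an identity shows that $b_{\theta,\phi,l}$ is independent of $\phi$, and we call it $\iota_{\theta,l}$. Thus $\alpha$ is given by \eqref{eq:constraints}. Axiom (O1) holds by the bijectivity of \eqref{eq:ab}, and the first equation of (O3) holds because the $b$'s are maps over $C$.

\smallskip\noindent\emph{The unit.}
The element $\eta_d$ is a family $(\eta_{d,i})_{i\in|d|}$ with $\eta_{d,i}\in U$ lying over $1_d^{-1}i$. By the Yoneda lemma, for $u\in U_d$ and $\phi\colon c\to d$ we have $\lambda(u,\phi,y)=y_{\ell(u,\phi)}$, where $\ell(u,\phi)\in|d|$ and $\phi^{-1}\ell(u,\phi)=c$. Equation \eqref{eq:middle} now reads
\[
\iota_{1_d,i}\,\ell(\eta_{d,i},\phi^{1_d}_i)=i .
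\]
So each $i\in|d|$ lies in the image of $\iota_{1_d,i}$. By (O1) these maps are injective with disjoint images. Therefore $|1_d^{-1}i|$ is a singleton, and $\iota_{1_d,i}$ has image $\{i\}$.

For $u\in U_d$, axiom (S1) says that $u=\eta_{d,\ell(u,1_d)}$. Thus $d$ is a fibre of $1_d$, so $|d|$ is a singleton $\{\pt\}$, and $u=\eta_{d,\pt}$ is determined by $d$. We may therefore identify $U$ with a subset of $C$, namely the set of fibres of identities. Now $\lambda$ and $\rho$ are also given by \eqref{eq:constraints}, and the unique fibre of an arrow with codomain in $U$ is its domain.

\smallskip\noindent\emph{The remaining axioms.}
The calculation of Section~\ref{sec:coll} now applies. By (S3), (S4), and (S5), the arrows form a category $\cc$, the fibres are functorial, and (O3) holds. By (S2), every element of $U$ is trivial, which completes the proof of (O2). Conversely, a trivial object is a fibre of an identity, and so lies in $U$. The given structure is therefore $\Coll_\cc$.
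\end{proof}

Since an invertible natural transformation is cartesian, we obtain:

\begin{corollary}\label{cor:monoidal}
A monoidal structure on $\Set/C$ preserves coproducts in the first variable and cofiltered limits in the second if and only if it is equivalent to $\Coll_\cc$ for an unordered operadic category satisfying the three conditions of Remark~\ref{rmk:invertible}.
\end{corollary}

\section{Opmonoidal functors}\label{sec:functors}

An opmonoidal functor $F$, from a skew monoidal category with unit $U$ to one with unit $V$, has structure maps $F^2\colon F(X*Y)\to FX*FY$ and $F^0\colon FU\to V$ satisfying
\begin{gather*}
\alpha\,(F^2*1)\,F^2=(1*F^2)\,F^2\,F\alpha,\\
\lambda\,(F^0*1)\,F^2=F\lambda,\qquad (1*F^0)\,F^2\,F\rho=\rho .
\end{gather*}

Up to isomorphism, a left adjoint $\Set/C\to\Set/D$ is $f_!g^*$ for a span of sets $C\xleftarrow{g}M\xrightarrow{f}D$. An element of $f_!g^*X$ is a pair $(m,x)$ with $x\in X_{gm}$, and it lies over $fm$. Natural transformations between such functors correspond to maps of spans.

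\begin{theorem}\label{thm:spans}
Let $\cc$ and $\cd$ be unordered operadic categories. The category of opmonoidal left adjoints $\Coll_\cc\to\Coll_\cd$ and opmonoidal natural transformations is equivalent to the following category. An object is a span
\[
\cc\xleftarrow{\ g\ }\cm\xrightarrow{\ f\ }\cd
\]
of unordered operadic categories, with $g$ a covering and $f$ an operadic functor. A morphism is an operadic functor $\cm\to\cm'$ over $\cc$ and $\cd$. The span corresponds to $F=f_!g^*$, and $F^2$ is cartesian if and only if $g$ is an operadic functor.
\end{theorem}

\begin{proof}
After renaming the elements of cardinalities, we may restrict to spans in which $|m|=|fm|$ and the functions $\gamma$ of $f$ are identities. From now on $\gamma$ refers to $g$. Fix a span of sets $C\leftarrow M\to D$, and put $F=f_!g^*$. We show that the opmonoidal structures on $F$ correspond to the extensions of this span to one of the stated kind.

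Call a pair $\mu=(m,\phi)$, with $\phi\colon gm\to d$ in $\cc$, an \emph{arrow of $M$} with domain $m$, and write $g\mu=\phi$. By the Yoneda lemma, to give a natural $F^2$ is to give for each such $\mu$:
\begin{itemize}
\item an element $\cod\mu\in M$ over $d$, and a morphism $f\mu\colon fm\to f(\cod\mu)$ in $\cd$;
\item for each $j\in|f(\cod\mu)|$, elements $\gamma_\mu j\in|d|$ and $\mu^{-1}j\in M$, with $f(\mu^{-1}j)=(f\mu)^{-1}j$ and $g(\mu^{-1}j)=\phi^{-1}\gamma_\mu j$.
\end{itemize}
The corresponding map is
\begin{equation}\label{eq:F2}
F^2\bigl(m,(x,\phi,y)\bigr)=\bigl((\cod\mu,x),f\mu,(\mu^{-1}j,y_{\gamma_\mu j})_j\bigr).
\end{equation}
There is at most one $F^0$, and it exists exactly when $fm$ is trivial for all $m$ with $gm$ trivial.

For $\mu=(m,\phi)$ and $\nu=(\cod\mu,\psi)$, put
\[
1_m=(m,1_{gm}),\qquad\nu\mu=(m,\psi\phi),\qquad\mu^\nu_j=\bigl((\nu\mu)^{-1}j,\phi^\psi_{\gamma_{\nu\mu}j}\bigr).
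\]
The axiom involving $\rho$ says that $\cod1_m=m$ and $f1_m=1_{fm}$. The axiom involving $\lambda$ says that $\mu^{-1}\pt=\dom\mu$ whenever $g\mu$ has trivial codomain. The two sides of the axiom involving $\alpha$ send $(m,(x,\psi,y,\phi,z))$ to
\begin{gather*}
\Bigl((\cod\nu,x),f\nu\, f\mu,\bigl((\nu^{-1}j,y_{\gamma_\nu j}),(f\mu)^{f\nu}_j,(\mu^{-1}i,z_{\gamma_\mu i})_k\bigr)_j\Bigr),\\
\Bigl((\cod\nu\mu,x),f(\nu\mu),\bigl((\cod\mu^\nu_j,y_l),f(\mu^\nu_j),((\mu^\nu_j)^{-1}k,z_h)_k\bigr)_j\Bigr),
\end{gather*}
where $i=\iota_{f\nu,j}k$, $l=\gamma_{\nu\mu}j$, and $h=\iota_{\psi,l}\gamma_{\mu^\nu_j}k$. This axiom is therefore equivalent to
\begin{equation}\label{eq:coassoc}
\begin{gathered}
\cod\nu\mu=\cod\nu,\qquad f(\nu\mu)=f\nu\,f\mu,\qquad\gamma_{\nu\mu}=\gamma_\nu,\\
\cod\mu^\nu_j=\nu^{-1}j,\qquad f(\mu^\nu_j)=(f\mu)^{f\nu}_j,\\
(\mu^\nu_j)^{-1}k=\mu^{-1}(\iota_{f\nu,j}k),\qquad\iota_{\psi,\gamma_\nu j}\,\gamma_{\mu^\nu_j}=\gamma_\mu\,\iota_{f\nu,j}.
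\end{gathered}
\end{equation}

For a span as in the theorem, the morphisms of $\cm$ can be identified with the arrows of $M$. All the conditions above then hold, with $\gamma_\mu=\gamma_{\cod\mu}$.

Suppose conversely that the conditions hold. The arrows of $M$ then form a category $\cm$, with functors $f$ and $g$, and $g$ has unique liftings. Taking $\nu$ to be an identity in $\gamma_{\nu\mu}=\gamma_\nu$ shows that $\gamma_\mu$ depends only on $\cod\mu$. Put $|m|=|fm|$ and $\iota_{\mu,j}=\iota_{f\mu,j}$. The equations of Definition~\ref{def:functor} hold for $f$ and $g$, by construction and by \eqref{eq:coassoc}.

It remains to check Definition~\ref{def:operadic} for $\cm$. The conditions on $\iota$ are inherited from $\cd$, and the first equation of (O3) appears in \eqref{eq:coassoc}. Functoriality of the fibres and the last equation of (O3) each equate two arrows with the same domain and the same image under $g$, and so they hold. Suppose that $gm$ is trivial. Then $fm$ is trivial, and for $\nu$ with codomain $m$ we have $\nu^{-1}\pt=\dom\nu$. Also $\mu^\nu_\pt=\mu$, again by comparing domains and images. So $m$ is trivial. Since $g$ preserves fibres of identities, (O2) follows, and $g$ is a covering.

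A map of spans $t\colon M\to M'$ acts on arrows by $t(m,\phi)=(tm,\phi)$. By \eqref{eq:F2}, it is opmonoidal exactly when it preserves $\cod\mu$, $f\mu$, $\mu^{-1}j$, and $\gamma_\mu$; compatibility with $F^0$ is automatic. It then preserves composites and the $\mu^\nu_j$ as well. Thus it is opmonoidal exactly when it is an operadic functor over $\cc$ and $\cd$.

Finally, the map induced by \eqref{eq:F2} on the fibre over $\mu\in F(1*1)$ is restriction of $y$ along $\gamma_\mu$. This is bijective for all $X$ and $Y$ exactly when $\gamma_\mu$ is bijective.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\cc$ and $\cd$ be unordered operadic categories.
\begin{enumerate}[\upshape(i)]
\item For a function $f\colon C\to D$, the opmonoidal structures on $f_!$ with cartesian binary part are in bijection with the operadic functors $\cc\to\cd$ given on objects by $f$.
\item Each equivalence of skew monoidal categories $\Coll_\cc\to\Coll_\cd$ is opmonoidally isomorphic to the one induced by a unique isomorphism $\cc\to\cd$.
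\end{enumerate}
In particular, the $\cc$ of Theorem~\ref{thm:main} is unique up to isomorphism.
\end{corollary}

\begin{proof}
In (i) the covering $g$ is the identity on objects, hence bijective on morphisms, and it is operadic. So $g$ is an isomorphism, and the span amounts to the operadic functor $fg^{-1}$.

In (ii) the underlying equivalence permutes the connected objects $\delta_c$, so is isomorphic to $f_!$ for a unique bijection $f$. The invertible map $F^2$ is cartesian, so by (i) it comes from an operadic functor. The action of this functor on morphisms is the component of $F^2$ at $(1,1)$, which is bijective. Uniqueness follows from the description of opmonoidal transformations in the theorem.
\end{proof}

\section{Orderings}\label{sec:order}

We can now identify the extra information carried by the functor $P$ in Lack's theorem.

\begin{theorem}\label{thm:order}
For a finitary unordered operadic category $\cd$, the opmonoidal functors $P\colon\Coll_\cd\to\Coll_\cs$ of the form $p_!$, with $P^2$ cartesian, are in bijection with the orderings of $\cd$.

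A skew monoidal category is equivalent to $\Coll_\cc$ for a strict $\cc$ if and only if it satisfies \textup{(a)--(e)} and the unordered operadic category which it determines admits an ordering. Two strict operadic categories have equivalent skew monoidal categories of collections if and only if they are isomorphic as unordered operadic categories.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:unique}(i), such functors $P$ correspond to operadic functors $p\colon\cd\to\cs$. The bijections $\gamma_d\colon|d|\to\{1,\dots,n\}$ of $p$ amount to total orders on the $|d|$. The equation $\gamma\iota_{\phi,i}=\iota_{p\phi,\gamma i}\gamma$ forces $p\phi=\gamma|\phi|\gamma^{-1}$, and then says exactly that $\iota_{\phi,i}$ is order-preserving. Given an ordering, the other conditions on this $p$ follow from (O1) and \eqref{eq:card}. This proves the first statement. The others follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:unique}.
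\end{proof}

The ordering condition is not redundant, and the next result indicates that it has no simple replacement. Call $\cd$ \emph{finite} if it is finitary and has finitely many morphisms; such a $\cd$ can be specified by finite tables.

\begin{proposition}\label{prop:NP}
It is NP-complete to decide whether a finite unordered operadic category $\cd$ admits an ordering, even when $\Coll_\cd$ is monoidal.
\end{proposition}

\begin{proof}
The problem is clearly in NP. Let $V$ be a finite set and $H$ a set of triples $t=(t_k)_{k\in\mathbb Z/3}$ of elements of $V$. It is NP-complete to decide whether $V$ has a $2$-colouring in which no $t\in H$ is monochromatic: this is set splitting for sets of size at most three \cite[Problem~SP4]{GJ}.

Let $\cd$ have as objects a terminal object $u$, the elements $v\in V$ and $t\in H$, and the pairs $(t,k)\in H\x\mathbb Z/3$. Apart from identities and morphisms to $u$, there is just one morphism $\phi_{t,k}\colon t\to(t,k)$ for each pair $(t,k)$. Put
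\[
|u|=\{\pt\},\qquad|v|=|(t,k)|=\{0,1\},\qquad|t|=\mathbb Z/3.
\]
Make $u$ trivial, and let every fibre of an identity be $u$, with $\iota$ as in (O2). The fibre of $\phi_{t,k}$ over $0$ is $t_k$, with $\iota0=k$ and $\iota1=k+1$. Its fibre over $1$ is $u$, with $\iota\pt=k+2$. Since $u$ is terminal, this determines the fibre functors.

Axioms (O1) and (O2) are clear. In (O3) there are three cases. If $\theta$ has codomain $u$, or if $\theta$ is an identity, the equations hold because $u$ is trivial. Otherwise $\theta=\phi_{t,k}$, so $\phi$ and $\psi$ are identities, and the equations hold by (O2).

The first two conditions of Remark~\ref{rmk:invertible} are evident. For the third, the fibre functor of $u$ is an isomorphism. For $e\neq u$, only the identity leaves $1_e$ in $\cd/e$, and the same is true of its image $(u,\dots,u)$. The two morphisms leaving $\phi_{t,k}$ in $\cd/(t,k)$ correspond to the two leaving $(t_k,u)$. So $\Coll_\cd$ is monoidal.

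A choice of orders on the sets $|v|$ is a $2$-colouring of $V$. The only constraints on an ordering are that $k<k+1$ in $|t|$ if and only if $0<1$ in $|t_k|$. These three comparisons define a total order on $|t|$ unless they form a cycle, that is, unless $t$ is monochromatic. Thus $\cd$ has an ordering exactly when the required colouring exists, and $\cd$ can be constructed in polynomial time.
\end{proof}

\section{Normalization}\label{sec:normal}

Let $\ce$ be a skew monoidal category with reflexive coequalizers, preserved by each $-*Y$. Lack and Street \cite{LS} make the category $\ce^U$ of right $U$-modules into a skew monoidal category with the same monoids as $\ce$ and with invertible $\rho$. The tensor product $X\wedge Y$ is the coequalizer of the two maps $(X*U)*Y\rightrightarrows X*Y$ given by the action on $X$ and by $(1*\lambda)\alpha$. The constraints are induced by those of $\ce$.

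For $\ce=\Coll_\cc$ with $\cc$ strict, this is worked out in \cite[Sections~8 and~9]{Lack}. The description is the same for any finitary $\cc$, as we now recall. If $\pi\colon d'\to d$ is fibrewise trivial then $|\pi|$ is bijective, and each $\phi^\pi_j$ has trivial codomain. So (O3) gives
\[
(\pi\phi)^{-1}(|\pi|i)=\phi^{-1}i\qquad(\phi\colon c\to d',\ i\in|d'|).
\]
Hence the fibrewise trivial morphisms form a subcategory $\bbb$ of $\cc$. By (O3) again, $\pi^\psi_j$ lies in $\bbb$ whenever $\pi$ does.

An element of $X*U$ amounts to a pair $(x,\pi)$ with $\pi$ in $\bbb$, and so a $U$-module is a presheaf on $\bbb$. By \eqref{eq:constraints}, $X\wedge Y$ is the quotient of $X*Y$ by the relation generated by
\begin{equation}\label{eq:relation}
(x,\pi\phi,y)\sim(x\pi,\phi,y|\pi|)\qquad(\pi\text{ in }\bbb),
\end{equation}
and a morphism $\sigma$ of $\bbb$ acts by $[x,\phi,y]\sigma=[x,\phi\sigma,(y_i\sigma^\phi_i)_i]$. We write $\Coll^U_\cc$ for the resulting skew monoidal category.

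\begin{theorem}\label{thm:cover}
If $\ce$ satisfies \textup{(a)--(e)}, then $\ce^U$ is equivalent to $\Coll^U_\cc$ for a strict operadic category $\cc$. In particular, any monoidal category satisfying \textup{(a)}, \textup{(b)}, \textup{(c)}, and \textup{(e)} is equivalent to $\Coll^U_\cc$ for an operadic category $\cc$ in the sense of Batanin and Markl.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may take $\ce=\Coll_\cd$ with $\cd$ finitary. Let an object of $\cc$ be an object $d$ of $\cd$ together with a total order on $|d|$, and let the morphisms be all those of $\cd$. Order each fibre of $\phi\colon c\to d$ by restricting the order of $|c|$ along $\iota_{\phi,i}$. By the second equation of (O3), the two sides of the first equation receive the same order. So $\cc$ is an unordered operadic category with a tautological ordering, and becomes strict on renumbering.

The forgetful functor $q\colon\cc\to\cd$ is fully faithful and surjective on objects. It preserves fibres, and preserves and reflects triviality. It therefore restricts to an equivalence between the categories of fibrewise trivial morphisms. So restriction along $q$ is an equivalence $q^*\colon\Coll^U_\cd\to\Coll^U_\cc$ of categories, and it preserves the unit.

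Consider the natural map
\[
q^*X\wedge q^*Y\to q^*(X\wedge Y),\qquad[x,\phi,y]\mapsto[x,q\phi,y].
\]
At a given object of $\cc$, a representative on the left is a representative on the right together with an order on $|\cod\phi|$. Any two such orders are related by a fibrewise trivial morphism lying over an identity, and so give the same class by \eqref{eq:relation}. Every instance of \eqref{eq:relation} in $\cd$ lifts to $\cc$. Thus the map is bijective. It is compatible with the constraints, since on both sides they are given on representatives by \eqref{eq:constraints}.

If $\ce$ is monoidal, then by Remark~\ref{rmk:invertible} the only fibrewise trivial morphisms of $\cd$ are identities, so $\ce^U=\ce$. Moreover each object of $\cd$ has exactly one morphism to a trivial object. The same is then true of $\cc$, since a singleton has only one order.
\end{proof}

We turn to the associativity map of $\Coll^U_\cc$. For an object $b$, let $\ca_b$ be the category whose objects are the morphisms $\omega\colon b\to v$ of $\cc$, and whose morphisms $\omega'\to\omega$ are the $\tau$ in $\bbb$ with $\tau\omega'=\omega$. For $\theta\colon c\to e$, put $\ca_\theta=\prod_{j\in|e|}\ca_{\theta^{-1}j}$. Let $\cf_\theta$ be the category of factorizations $\theta=\psi\phi$, in which a morphism $(\phi',\psi')\to(\phi,\psi)$ is a $\pi$ in $\bbb$ with $\pi\phi'=\phi$ and $\psi\pi=\psi'$. Taking fibres defines a functor
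\[
R_\theta\colon\cf_\theta\to\ca_\theta,\qquad(\phi,\psi)\mapsto(\phi^\psi_j)_j,\qquad\pi\mapsto(\pi^\psi_j)_j .
\]
An object of the comma category $R_\theta/\omega$ is thus a factorization $\theta=\psi\phi$, together with fibrewise trivial morphisms $\sigma_j$ satisfying $\sigma_j\phi^\psi_j=\omega_j$. Lack's sufficient condition \cite[Proposition~9.8]{Lack} provides a weakly terminal object in each $R_\theta/\omega$.

\begin{theorem}\label{thm:hopf}
For finitary $\cc$, the associativity map of $\Coll^U_\cc$ is invertible if and only if $R_\theta/\omega$ is non-empty and connected for every morphism $\theta$ and every $\omega\in\ca_\theta$.
\end{theorem}

\begin{proof}
Each $-\wedge Y$ preserves colimits, so it suffices to consider representable $X=\bbb(-,e)$. In that case \eqref{eq:relation} gives
\[
(X\wedge Y)_c\cong\sum_{\theta\colon c\to e}\ \prod_{j\in|e|}Y_{\theta^{-1}j}.
\]
For arbitrary $Y$ and $Z$, the same relation says that $(Y\wedge Z)_b$ is the colimit of the presheaf on $\ca_b$ which sends $\omega\colon b\to v$ to $Y_v\x\prod_kZ_{\omega^{-1}k}$. Let $W_\theta$ be the external product of these presheaves for $b=\theta^{-1}j$. It is a presheaf on $\ca_\theta$, with
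\[
W_\theta(\omega)=\prod_{j\in|e|}\Bigl(Y_{v_j}\x\prod_{k\in|v_j|}Z_{\omega_j^{-1}k}\Bigr),\qquad v_j=\cod\omega_j .
\]
Since $|e|$ is finite and the product of sets preserves colimits in each variable, $(X\wedge(Y\wedge Z))_c\cong\sum_\theta\colim W_\theta$.

On the other hand, $((X\wedge Y)\wedge Z)_c$ consists of the tuples $(\psi,y,\phi,z)$ modulo
\[
(\psi,y,\pi\phi',z)\sim(\psi\pi,(y_j\pi^\psi_j)_j,\phi',z|\pi|).
\]
By (O1) and (O3), the pairs $(y,z)$ for given $(\phi,\psi)$ are the elements of $W_\theta R_\theta(\phi,\psi)$. By \eqref{eq:card}, the displayed relation is then the one defining $\sum_\theta\colim W_\theta R_\theta$. Under these identifications $\alpha$ is the sum over $\theta$ of the canonical maps
\begin{equation}\label{eq:compare}
\colim W_\theta R_\theta\to\colim W_\theta .
\end{equation}
If every $R_\theta/\omega$ is non-empty and connected, then $R_\theta^{\mathrm{op}}$ is final, and \eqref{eq:compare} is bijective \cite[Section~IX.3]{ML}.

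Conversely, suppose that $\alpha$ is invertible, and fix $\theta$ and $\omega$, with $v_j=\cod\omega_j$. Take $Z=1$ and $Y=\sum_j\bbb(-,v_j)$. Then $W_\theta$ has the presheaf $\omega'\mapsto\prod_j\bbb(\cod\omega'_j,v_j)$ as a coproduct summand. This decomposes further according to the composites $\tau_j\omega'_j$ determined by its elements $\tau$, and the summand on which these composites are the $\omega_j$ is the representable $\ca_\theta(-,\omega)$. The map \eqref{eq:compare} respects coproducts of presheaves, and so is bijective for this representable. But there it is the map $\pi_0(R_\theta/\omega)\to1$.
\end{proof}

\section{Examples}\label{sec:examples}

We first show that none of (a)--(d) follows from the others, even in the presence of (e).

\begin{example}
The cartesian monoidal structure on the arrow category of $\Set$ satisfies all the conditions but (a). The monoidal category $(\Set,+,\emptyset)$ satisfies all but (b).
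\end{example}

\begin{example}
Let $T\colon\Set\to\Set$ preserve finite products. On $\Set\x\Set$ put
\[
(X*Y)_0=X_0\x Y_0,\qquad(X*Y)_1=X_0\x Y_1+X_1\x TY_0 .
\]
Distributivity and the canonical isomorphisms $T(A\x B)\cong TA\x TB$ make this a monoidal structure with unit $(1,\emptyset)$. It satisfies (a), (b), and (d). Take $TA$ to be the set of locally constant functions from the Cantor space to $A$. Then (e) holds as well. But $T2$ is countably infinite, so $Y\mapsto TY_0$ is not representable, and (c) fails by Proposition~\ref{prop:poly}.
\end{example}

\begin{example}
Let $N$ be a finite monoid with more than one element. On $\Set$ put $X*Y=X\x Y^N$, with unit $1$, the evident $\rho$, and
\[
\lambda(\pt,y)=y_1,\qquad\alpha(x,y,z)=\bigl(x,(y_m,(z_{mn})_n)_m\bigr).
\]
The skew monoidal axioms reduce to the monoid axioms, and (a), (b), (c), and (e) hold. Condition (d) fails, since the multiplication $N\x N\to N$ is not bijective.
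\end{example}

The next example separates Theorem~\ref{thm:main} from Lack's theorem.

\begin{example}
In the proof of Proposition~\ref{prop:NP}, take $V=\{v\}$ and $H=\{(v,v,v)\}$. We obtain a monoidal structure on $\Set^6$ which satisfies (a)--(e), but is not equivalent to $\Coll_\cc$ for any strict $\cc$. By Theorem~\ref{thm:cover}, it is nonetheless equivalent to $\Coll^U_\cc$ for a genuine one.
\end{example}

Finally we apply Theorem~\ref{thm:hopf}. In both remaining examples, Lack observed for $n=2$ that his sufficient condition fails \cite[Section~10]{Lack}. Our calculations are variants of his, in which a required factorization does not exist. The theorem turns this into a proof that $\alpha$ is not invertible.

\begin{example}
An object of the operadic category $\Omega_n$ of $n$-trees \cite{BM} is a chain $t_n\to\dots\to t_1$ of order-preserving maps of finite ordinals, and its cardinality is $t_n$. A morphism is a commutative ladder of functions, order-preserving at level $1$ and on the fibres of the maps in the chain. Its fibre over $i\in t_n$ consists of the inverse images of $i$ and of the images of $i$ at the lower levels. The only trivial object is the terminal tree $u$.

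Let $n\ge2$, and consider the unique morphism
\[
\theta\colon c=(\emptyset\to2\to1\to\dots\to1)\longrightarrow e=(2\to1\to1\to\dots\to1).
\]
Both its fibres are $c$. Let $\omega_1=1_c$, and let $\omega_2$ be the map $c\to u$. Suppose that $R_\theta/\omega$ had an object $(\phi,\psi,\sigma)$, with $\psi\colon d\to e$. Both fibres of $\psi$ have $d_{n-1}$ at level $n-1$. Since $\sigma_2\colon\psi^{-1}2\to u$ is fibrewise trivial, $\psi^{-1}2=u$, and so $d_{n-1}$ is a singleton. At level $n-1$, the equation $\sigma_1\phi^\psi_1=1_c$ then factors the identity of $2$ through a singleton, which is impossible.

Thus $\Coll^U_{\Omega_n}$ is not monoidal for any $n\ge2$. The case $n=2$ answers the question raised in \cite[Example~10.3]{Lack}.
\end{example}

\begin{example}
An $n$-ordinal \cite{Bat} is a finite set with irreflexive relations $<_0,\dots,<_{n-1}$. Any two distinct elements are related in exactly one direction by exactly one of them, and $a<_pb<_qc$ implies $a<_{\min(p,q)}c$. A morphism is a function $\phi$ such that $a<_pb$ implies either $\phi a=\phi b$, or $\phi a<_r\phi b$ with $r\ge p$, or $\phi b<_r\phi a$ with $r>p$. In the resulting operadic category $\Ord_n$ the fibres are inverse images, and the fibrewise trivial morphisms are the bijective ones.

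Let $n\ge2$ and $p=n-1$. Let $c=\{a_1,b_1,a_2,b_2\}$, with $a_k<_pb_k$, and with each of $a_1,b_1$ related by $<_{p-1}$ to each of $a_2,b_2$. Let $\theta\colon c\to\{a<_pb\}$ erase the subscripts. Take $\omega_a$ to be the identity of $\{a_1<_{p-1}a_2\}$, and $\omega_b$ the map to a point.

For an object $(\phi,\psi,\sigma)$ of $R_\theta/\omega$ we would have $\phi a_1\neq\phi a_2$ and $\phi b_1=\phi b_2$. Since $p$ is maximal, $\phi a_k<_p\phi b_1$ for both $k$. By transitivity $\phi a_1$ and $\phi a_2$ are then related by $<_p$, in one direction or the other. The morphism $\sigma_a$ therefore cannot send them to $a_1<_{p-1}a_2$. So $R_\theta/\omega$ is empty, and $\Coll^U_{\Ord_n}$ is not monoidal for any $n\ge2$.
\end{example}

\end{document}
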